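\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\calclayout

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{nonum}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cy}[1]{\bZ_{#1}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Rank bounds for pseudofree actions]{A short proof of the rank bounds for pseudofree actions on $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hambleton and Pamuk bounded the rank of a finite group acting locally linearly, pseudofreely and homologically trivially on a closed oriented $4$-manifold with non-zero Euler characteristic. We give a short proof of their theorem, based on a single entry in the Borel spectral sequence of a subgroup of prime order. We also reprove their collapse criterion for this spectral sequence, and show that its integral form needs an extra hypothesis on torsion.
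\end{abstract}

\maketitle

\section{Introduction}\label{sec:one}

This note concerns finite groups of symmetries of a closed, connected, oriented topological $4$-manifold $M$, with arbitrary fundamental group. Its main purpose is to give a short proof of the rank theorem of Hambleton and Pamuk \cite{HP}, stated as Theorem B below.

All actions are effective and locally linear. An action is \emph{homologically trivial} if it induces the identity on $H_*(M;\bZ)$, and \emph{pseudofree} if only finitely many points have non-trivial isotropy. We write $\rk_p(G)$ for the largest $r$ such that $G$ contains $(\cy p)^r$. The starting point of the subject is the following result.

\begin{nonum}[Edmonds \cite{Edmonds}]
If $M$ is simply-connected and $b_2(M)\geq 3$, then every finite group acting pseudofreely and homologically trivially on $M$ is cyclic.
\end{nonum}

McCooey went on to treat actions which are not pseudofree \cite{McC1}, and pseudofree actions on $S^2\times S^2$ \cite{McC2}. These manifolds have no cohomology in odd degrees, so the Borel spectral sequence has few possible differentials. For general $M$ there are two theorems in \cite{HP}, and we keep their labels. The first is about the spectral sequence itself.

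\begin{thma}
Let $G=\cy p$, with $p$ prime, act on $M$ preserving the orientation, and assume that the fixed set $F$ is non-empty.
\begin{enumerate}
\item Suppose that $H_1(F;\bZ)\to H_1(M;\bZ)$ is onto. Then the Borel spectral sequence collapses with $\Fp$ coefficients. It also collapses with integral coefficients if $H_1(M;\bZ)$ has no $p$-torsion.
\item Suppose that the kernel of $H^1(M;\bZ)\to H^1(F;\bZ)$ is non-zero and is fixed pointwise by $G$. Then the integral Borel spectral sequence has a non-zero differential.
\end{enumerate}
\end{thma}

\begin{remark}
This differs from the statement in \cite{HP} in one respect: there the integral collapse is asserted with no hypothesis on torsion. That assertion is false, for every prime $p$ (see Example \ref{ex:cover}).
\end{remark}

The second theorem is the main result. We prove it in full, with no condition on $H_1(M;\bZ)$.

\begin{thmb}
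Assume that $\chi(M)\neq 0$, and let $G$ be a finite group with a pseudofree, homologically trivial action on $M$. Then $\rk_p(G)\leq 2$ if $p$ is $2$ or $3$, and $\rk_p(G)\leq 1$ for every other prime. Moreover, if $\rk_p(G)=2$ then $(p,\chi(M))$ is $(2,4)$ or $(3,3)$.
\end{thmb}

The last sentence is a by-product of our argument, and both cases occur (Example \ref{ex:sharp}). Related restrictions on Betti numbers are stated in Mishra's thesis \cite{Mishra}, which takes the rank bounds of \cite{HP} as input.

The proof in \cite[\S6]{HP} follows the differentials for groups of rank two and three. It uses the description of essential cohomology by Aksu and Green \cite{AG}, and Sikora's duality in the spectral sequence \cite{Sikora}. We use only the cohomology of a subgroup $K$ of order $p$, and we compute no differentials. The group $H^6_K(M;\bZ)$ is the mod $p$ permutation module on the fixed points of $K$, and one entry of the spectral sequence accounts for all but at most two of its dimensions. Homologically trivial maps commuting with $K$ act trivially on this entry, so they can move very few of the fixed points. This settles the odd primes, and a parity count finishes the case $p=2$.

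The idea of letting $G/K$ act on $H^*_K(M)$ goes back to Assadi \cite{Assadi}, and was developed by McCooey \cite[\S4]{McC3}. McCooey stresses that an action which is trivial on $E_\infty$ need not be trivial on the abutment. Our contribution is a bound on this discrepancy (Proposition \ref{prop:orbits}). Dimension counts of a similar kind appear in \cite[Theorem 5.2]{Edmonds} and \cite[\S5]{HP}, and the parity count is an instance of the bordism method of Conner and Floyd \cite{CF}.

Section \ref{sec:two} lists the standard facts that we need, and Section \ref{sec:three} proves Theorem A. The proof of Theorem B occupies Sections \ref{sec:four} and \ref{sec:five}, which are independent of Section \ref{sec:three}. The examples are in Section \ref{sec:six}.

\section{The Borel spectral sequence}\label{sec:two}

Coefficients are integral unless others are shown. We write $b_i$ for the rational Betti numbers of $M$, so that $\chi(M)=2-2b_1+b_2$. By Poincar\'e duality, a homologically trivial homeomorphism also induces the identity on $H^*(M)$.

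Let $K=\cy p$ act on $M$ with fixed set $F$. The Borel spectral sequence
$$E_2^{k,l}=H^k(K;H^l(M))\ \Longrightarrow\ H^{k+l}_K(M)=H^{k+l}(M\times_K EK)$$
has differentials $d_r\colon E_r^{k,l}\to E_r^{k+r,l-r+1}$. We call $E_r^{*,l}$ \emph{row $l$}. The spectral sequence is natural for $K$-maps of spaces and of pairs. In particular, a homeomorphism commuting with $K$ acts on it, and the action on $E_2$ is induced by the action on $H^*(M)$.

For a trivial $K$-module $N$ and $k>0$, we have
\begin{equation}\label{eq:cyclic}
H^k(K;N)\cong
\begin{cases}
N/pN & \text{for $k$ even},\\
\{n\in N : pn=0\} & \text{for $k$ odd}.
\end{cases}
\end{equation}
Since $K$ acts freely off $F$, the groups $H^q_K(M,F)\cong H^q(M/K,F)$ vanish for $q>4$. Restriction is therefore an isomorphism
\begin{equation}\label{eq:local}
H^q_K(M)\xrightarrow{\ \cong\ } H^q(F\times BK),\qquad q>4
\end{equation}
(see \cite[Ch.~VII, \S1]{Bredon} or \cite[Corollary 2.2]{Edmonds}).

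Finally, suppose that $F$ is finite and that the action is homologically trivial. Near each fixed point, a generator of $K$ is an orthogonal map without the eigenvalue $1$, so its fixed point index is $+1$. The Lefschetz formula gives
\begin{equation}\label{eq:lef}
|F|=\chi(M).
\end{equation}

\section{Collapse and non-collapse}\label{sec:three}

Here $G=\cy p$ preserves the orientation, so $F$ is a disjoint union of points and closed surfaces. As in \cite[\S3]{HP}, we apply duality to a $1$-skeleton of $F$, but we treat a whole row on all pages at once.

\begin{proof}[The proof of Theorem A(1)]
Let $R$ be $\Fp$ or $\bZ$, and in the second case assume that $H_1(M)$ has no $p$-torsion. The surjectivity hypothesis shows that $G$ acts trivially on $H_1(M)$, and hence on $H^l(M;R)$ for $l\neq 2$. A non-zero differential must end in row $0$ or $1$, or start in row $3$ or $4$. We exclude both possibilities.

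For $l=0,1$, the restriction $H^l(M;R)\to H^l(F;R)$ is obtained by applying $\Hom(-,R)$ to the surjection $H_l(F)\to H_l(M)$. It is thus injective with $R$-free cokernel, and so it is a split injection of trivial $G$-modules. Hence row $l$ of $E_2(M)$ injects into row $l$ of $E_2(F)$. The spectral sequence of the product $F\times BG$ collapses, so no non-zero element of row $l$ of $E_2(M)$ is hit by a differential.

For $l=4$ let $Z$ be a point of $F$, and for $l=3$ let $Z$ be the $1$-skeleton of a triangulation of $F$. Duality gives equivariant isomorphisms $H^j(M,M-Z;R)\cong H_{4-j}(Z;R)$. The spectral sequence of the pair $(M,M-Z)$ therefore vanishes below row $l$, and its row $l$ consists of permanent cocycles. This row maps to row $l$ of $E_2(M)$ by
$$H^k(G;H_{4-l}(Z;R))\longrightarrow H^k(G;H_{4-l}(M;R)),$$
which is induced by a surjection of trivial modules. The map is onto if $R=\Fp$, because the surjection splits. It is onto if $R=\bZ$ by \eqref{eq:cyclic}, the target being zero for odd $k$. So row $l$ of $E_2(M)$ also consists of permanent cocycles.
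\end{proof}

\begin{proof}[The proof of Theorem A(2)]
Let $N$ be the kernel, a non-zero free abelian group of finite rank. Choose $a\in N-pN$, and let $\theta$ generate $H^2(G;\bZ)$. The class $\theta^2a\in E_2^{4,1}$ vanishes only if $a=\sum_{g\in G}gb$ for some $b\in H^1(M)$. In that case $p\,b|_F=0$, so $b\in N$ because $H^1(F)$ is torsion-free. Then $a=pb$, contrary to our choice. Thus $\theta^2a\neq 0$.

If the spectral sequence collapsed, $a$ would lift to a class $\tilde a\in H^1_G(M)$ with $\theta^2\tilde a\neq 0$. But $\tilde a$ restricts to zero in $H^1(F\times BG)=H^1(F)$, so $\theta^2\tilde a=0$ by \eqref{eq:local}.
\end{proof}

\section{Homologically trivial actions}\label{sec:four}

The following estimate is the main step towards Theorem B.

\begin{proposition}\label{prop:orbits}
Let $K=\cy p$ act homologically trivially on $M$, with finite fixed set $F$. If $g$ is a homologically trivial homeomorphism of $M$ commuting with $K$, then $g$ has at least $|F|-2$ orbits on $F$.
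\end{proposition}

\begin{proof}
Let $T$ be the torsion subgroup of $H_1(M)$, and let $t=\dim_{\Fp}T/pT$. Universal coefficients and Poincar\'e duality give
$$H^1(M)\cong\bZ^{b_1},\qquad H^2(M)\cong\bZ^{b_2}\oplus T,\qquad H^3(M)\cong\bZ^{b_1}\oplus T.$$
Consider the entry $E^{4,2}$ of the integral spectral sequence for $K$. By \eqref{eq:cyclic}, the terms of
$$E_2^{2,3}\xrightarrow{\ d_2\ }E_2^{4,2}\xrightarrow{\ d_2\ }E_2^{6,1}$$
are $\Fp$-vector spaces of dimensions $b_1+t$, $b_2+t$ and $b_1$. The only other differentials which could meet this entry come from $E_3^{1,4}$ or go to $E_3^{7,0}$. Both groups are zero, since $H^1(K;\bZ)=H^7(K;\bZ)=0$. Using \eqref{eq:lef}, we obtain
$$\dim E_\infty^{4,2}\ \geq\ (b_2+t)-(b_1+t)-b_1\ =\ \chi(M)-2\ =\ |F|-2.$$

By \eqref{eq:local}, the group $A=H^6_K(M)$ is the space of functions $F\to\Fp$, and $g$ acts on $A$ through its permutation of $F$. The filtration of $A$ contains $g$-invariant subspaces $C\subseteq B$ with $B/C\cong E_\infty^{4,2}$. Since $g$ acts trivially on $H^2(M)$, it acts trivially on $E_\infty^{4,2}$, and so $(g-1)B\subseteq C$. Hence
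$$\dim\,(g-1)A\ \leq\ \dim A/B+\dim C\ =\ |F|-\dim E_\infty^{4,2}\ \leq\ 2.$$
The kernel of $g-1$ consists of the functions which are constant on the orbits of $g$. Its dimension is therefore the number of orbits, and this is at least $|F|-2$.
\end{proof}

\section{The proof of Theorem B}\label{sec:five}

After passing to a subgroup, we may assume that $G=(\cy p)^r$ with $r\geq 2$. Write $\chi=\chi(M)$. We must show that $r=2$ and that $(p,\chi)$ is $(2,4)$ or $(3,3)$.

Each isotropy group is abelian and acts freely and linearly on a small $3$-sphere. It is therefore cyclic, of order at most $p$. So if $K\leq G$ has order $p$, then $G/K$ acts freely on the fixed set $M^K$, which has $\chi\neq 0$ points by \eqref{eq:lef}. The number of orbits is the positive integer
$$m=\chi/p^{r-1},$$
which is the same for every $K$.

An element $g\in G-K$ has exactly $\chi/p$ orbits on $M^K$. Proposition \ref{prop:orbits} gives $\chi-\chi/p\leq 2$, that is,
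\begin{equation}\label{eq:main}
m\,p^{r-2}(p-1)\leq 2.
\end{equation}
This is impossible for $p\geq 5$. For $p=3$ it forces $r=2$ and $m=1$, so $\chi=3$. For $p=2$ it forces $r\leq 3$, and we need one more observation.

\begin{lemma}\label{lem:parity}
If $p=2$ and $r\in\{2,3\}$, then $m$ is even.
\end{lemma}

\begin{proof}
Remove from $M$ an invariant family of small open balls, one about each point with non-trivial isotropy. The group $G$ acts freely on the remainder, so the quotient is a compact $4$-manifold $W$ with a classifying map $c\colon W\to BG$. Its boundary consists of $m$ copies of $\RP^3$ for each non-zero element $v\in G=(\cy 2)^r$.

Let $x_1,\dots,x_r\in\Hom(G,\bF_2)=H^1(G;\bF_2)$ be the coordinate functions, and let $f=x_1x_2x_r\in H^3(G;\bF_2)$. On a copy of $\RP^3$ belonging to $v$, the class $c^*x_i$ is $x_i(v)$ times the generator of $H^1(\RP^3;\bF_2)$. Hence $c^*f$ evaluates on this copy to $x_1(v)x_2(v)x_r(v)$, which is non-zero exactly when $v=(1,\dots,1)$. Since $\partial W$ is null-homologous in $W$, we get
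$$0=\langle c^*f,[\partial W]\rangle\equiv m \pmod 2.\qedhere$$
\end{proof}

With $p=2$ and $m$ even, \eqref{eq:main} forces $r=2$ and $m=2$, so $\chi=4$. This proves Theorem B. \qed

\section{Some examples}\label{sec:six}

We first recall two familiar actions (see \cite[\S1]{Edmonds}), which show that Theorem B and Proposition \ref{prop:orbits} are sharp.

\begin{example}\label{ex:sharp}
Let $\cy 2\times\cy 2\subset SO(3)$ act diagonally on $S^2\times S^2$. Each involution fixes four points, and the other two involutions exchange these points in pairs.

Let $\cy 3\times\cy 3$ act on $\CP^2$, generated by $\operatorname{diag}(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$, and the cyclic permutation of coordinates. Each subgroup of order three fixes three points, and the elements outside it permute these points cyclically.

Both actions extend to connected groups, so they are homologically trivial.
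\end{example}

Next we show that the torsion hypothesis in Theorem A(1) cannot be omitted.

\begin{example}\label{ex:cover}
Let $Y$ be a smooth complex projective surface with $\pi_1(Y)\cong\cy p$. Such surfaces exist for every $p$ by \cite{Serre}, and for $p=2$ one can take an Enriques surface. Choose a very ample line bundle $L$ and a smooth curve $D\in|L^{\otimes p}|$. Let $M\to Y$ be the associated $p$-fold cyclic cover branched along $D$ (see \cite[Ch.~I, \S17]{BHPV}). The deck group $G=\cy p$ acts holomorphically on the smooth surface $M$, with fixed set $F\cong D$.

The surface $Y-D$ is affine, and so is its finite cover $M-F$. Both therefore have the homotopy type of $2$-complexes \cite[\S7]{Milnor}. By duality, $H_i(Y,D)=H_i(M,F)=0$ for $i\leq 1$. It follows that $F$ and $M$ are connected, and that the maps
$$H_1(F)\to H_1(M)\to H_1(Y)\cong\cy p$$
are both onto. In particular, the surjectivity hypothesis of Theorem A(1) holds, and $G$ acts trivially on $H_1(M)$. The transfer now gives $H_1(M;\mathbb Q)\cong H_1(Y;\mathbb Q)=0$. So $H^3(M)\cong H_1(M)$ is a finite trivial $G$-module, of order divisible by $p$.

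By \eqref{eq:cyclic}, the integral entries $E_2^{6,0}$, $E_2^{3,3}$ and $E_2^{2,4}$ are all non-zero. Collapse would thus imply $|H^6_G(M)|\geq p^3$. But $F$ is a closed, connected, oriented surface, so \eqref{eq:local} gives
$$H^6_G(M)\cong H^6(F\times BG)\cong\cy p\oplus\cy p.$$
Hence the integral spectral sequence does not collapse.
\end{example}

\begin{remark}
In Section \ref{sec:three} the torsion hypothesis was used only for the entries $E_2^{k,3}$ with $k$ odd. So in Example \ref{ex:cover} the entries $E_2^{6,0}$, $E_2^{4,2}$ and $E_2^{2,4}$ all survive, which forces $H^4(G;H^2(M))=0$. The torsion subgroup of $H^2(M)$ is therefore not a direct summand as a $G$-module. The dimension count at the end of \cite[\S3]{HP} treats it as one.
\end{remark}

\end{document}
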